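\documentclass[12pt]{amsart}
\usepackage{amssymb,amsmath,mathrsfs}
\usepackage[T1]{fontenc}
\usepackage{hyperref}
\newcommand{\C}{\mathbb C}
\newcommand{\Q}{\mathbb Q}
\newcommand{\Z}{\mathbb Z}
\newcommand{\R}{\mathbb R}
\newcommand{\OO}{\mathscr O}
\newcommand{\DD}{\mathscr D}
\newcommand{\ZZ}{\mathscr Z}
\newcommand{\VV}{\mathscr V}
\newcommand{\WW}{\mathscr W}
\newcommand{\MM}{\mathfrak M}
\newcommand{\Aff}{\mathbf A}
\newcommand{\fe}{\mathfrak e}
\newcommand{\fh}{\mathfrak h}
\newcommand{\fu}{\mathfrak u}
\newcommand{\Om}{\Omega}
\newcommand{\si}{\sigma}
\newcommand{\bs}{\bar\sigma}
\DeclareMathOperator{\Spec}{Spec}
\DeclareMathOperator{\Sym}{Sym}
\DeclareMathOperator{\End}{End}
\DeclareMathOperator{\Der}{Der}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\Ext}{Ext}
\DeclareMathOperator{\At}{At}
\DeclareMathOperator{\Gr}{Gr}
\DeclareMathOperator{\DR}{DR}

\theoremstyle{plain}
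\newtheorem{thm}{Theorem}[section]
\newtheorem{lemma}[thm]{Lemma}
\newtheorem{propn}[thm]{Proposition}
\newtheorem*{thmA}{Theorem \ref{thm-unif}}
\newtheorem*{thmB}{Theorem \ref{thm-nonsplit}}
\newtheorem*{thmC}{Theorem \ref{thm-mult}}
\theoremstyle{definition}
\newtheorem*{defn}{Definition}
\newtheorem{eg}{Example}
\theoremstyle{remark}
\newtheorem{rk}[thm]{Remark}

\title{The derived period domain of a hyperk\"ahler manifold}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We determine the image of the derived period map for hyperk\"ahler manifolds of every deformation type. The multiplicative filtrations of the cohomology ring form a homogeneous graded manifold, and the period map identifies its structure sheaf with the sheaf of homotopy rings of the derived moduli stack. We deduce that in dimension at least six this stack need not be split, although it is unobstructed. We also show that for any polarized hyperk\"ahler family Deligne's decomposition of the filtered relative de Rham complex respects the cup product, over the whole base.
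\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

We extend the uniformization of hyperk\"ahler moduli spaces by their periods \cite{Beauville,Verbitsky13,Markman} to the derived directions, using the derived period map of Di Natale and Holstein \cite{DH}.

Let $\MM$ be a component of the derived moduli stack of polarized hyperk\"ahler manifolds of dimension $2m$, and let $M$ be its classical truncation. Then $M$ is smooth, but for $m\ge 2$ infinitely many of the homotopy sheaves $\pi_k\OO_\MM$ are nonzero. The derived period domain of \cite{DH} classifies filtrations of a complex with a bilinear form, and it is much larger than $\MM$. That paper asks when the derived period map is injective. It also points out that keeping track of the cup product is a harder problem, because of Voisin's examples \cite{Voisin}.

For hyperk\"ahler manifolds the cup product cuts out exactly the right target. Let $V$ be the cohomology ring and $\ell\in V^2$ the polarization. We define the \emph{multiplicative period domain} $\DD$. Its points with values in a non-positively graded ring $R$ are filtrations of $V\otimes R$ with $F^pF^q\subset F^{p+q}$ and $\ell\in F^1$. Its underlying space is the usual domain $D$ of type IV, and the monodromy group $\Gamma$ acts on it. Our main result says that there is no Schottky problem in the derived directions:

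\begin{thmA}
The period map $(M^{an},\pi_*\OO_\MM^{an})\to[\DD/\Gamma]$ is a local isomorphism of graded analytic stacks, and it is injective on isomorphism classes of points.
\end{thmA}

Thus $\pi_*\OO_\MM$ is a sheaf of algebras of automorphic vector bundles, which can be read off from the cohomology ring. The statement about points is the classical global Torelli theorem. The new input is an identification
\[
H^{*+1}(X,T_X)\cong \Der^*(V)/F^0\Der^*(V)
\]
of the whole tangent cohomology in terms of graded derivations of the cohomology ring.

Since $\MM$ is unobstructed in all degrees, it is locally a shifted vector bundle over $M$. We call $\MM$ \emph{split} if this holds globally. By computing a bracket in $\Der(V)$ we obtain an analogue of the non-splitting of supermoduli space proved by Donagi and Witten \cite{DW}:

\begin{thmB}
Assume $m\ge3$ and $b_2\ge 6$. If $M$ contains a complete curve then $\MM$ is not split. Every deformation type with $m\ge 3$ and $b_2\ge7$ has infinitely many components $\MM$ which are not split.
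\end{thmB}

This covers all known deformation types of dimension at least six.

Finally we consider the cup product on the de Rham complex itself, before passing to cohomology sheaves.

\begin{thmC}
Let $f:X\to S$ be a polarized family of hyperk\"ahler manifolds over a complex scheme $S$. There is an isomorphism
\[
Rf_*\Om^\bullet_{X/S}\simeq\bigoplus_i R^if_*\Om^\bullet_{X/S}[-i]
\]
in the filtered derived category of $\OO_S$-modules which respects the cup product.
\end{thmC}

\begin{rk}
The infinitesimal derived period map is due to Fiorenza and Manetti \cite{FM}. Iacono and Manetti \cite{IM} showed that it is injective on tangent cohomology when the canonical bundle is trivial, and deduced unobstructedness in all degrees. Theorem \ref{thm-unif} identifies the image and describes how the local models glue on homotopy sheaves.

Voisin \cite{Voisin} asked when $Rf_*\Q$ has a multiplicative decomposition, and proved that it does for K3 surfaces after shrinking the base. For extensions to certain hyperk\"ahler families see \cite{Vial,FTV,BL}. Theorem \ref{thm-mult} is a coherent counterpart, with no shrinking and no restriction on the deformation type.
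\end{rk}

\begin{rk}
Two stronger statements are not proved here. Theorem \ref{thm-unif} determines $\MM$ formally at each point and determines $\pi_*\OO_\MM$ globally, but we do not show that $\OO_\MM$ is globally formal. Theorem \ref{thm-mult} forgets the Gauss--Manin connection, so it does not answer Voisin's question for $Rf_*\Q$.
\end{rk}

\subsection{Outline}

Section \ref{sect-background} collects the facts we need about hyperk\"ahler manifolds and derived moduli. In Section \ref{sect-domain} we classify the derivations of $V$ that lower the Hodge filtration and construct $\DD$. In Section \ref{sect-map} we prove Theorem \ref{thm-unif} and apply it to the splitting problem. Theorem \ref{thm-mult} is proved in Section \ref{sect-monodromy}, and Section \ref{sect-examples} contains examples.

\subsection{Notation and conventions}

The ground field is $\C$ and gradings are cohomological, so $\pi_k$ sits in degree $-k$. Derivations and brackets obey the Koszul sign rule.

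A \emph{graded ring} is a graded commutative algebra in degrees $\le0$, without differential. A \emph{graded space} is a complex analytic space with a sheaf of graded rings $R$ such that $R^0$ is its structure sheaf and each $R^{-k}$ is coherent. A \emph{local isomorphism} is a map inducing isomorphisms on all stalks. We use the same terms for Deligne--Mumford stacks.

For a finite-dimensional graded vector space $W$ in degrees $\ge0$ we write $\Aff(W)$ for the space $W^0$ with the sheaf $\OO_{W^0}\otimes\Sym((W^{>0})^\vee)$. Its $R$-points are the elements of $(W\otimes R)^0$. A \emph{graded manifold} is a graded space whose stalks are isomorphic to stalks of such spaces.

\section{Hyperk\"ahler manifolds and derived moduli}\label{sect-background}

\subsection{The cohomology ring}\label{sect-ring}

By a hyperk\"ahler manifold we mean a simply connected compact K\"ahler manifold $X$ such that $H^0(X,\Om^2_X)$ is spanned by a symplectic form $\si$. Let $2m$ be its dimension. We put $V=H^*(X,\C)=\bigoplus V^{p,q}$ and write $Q$ for the Beauville--Bogomolov form on $V^2$ \cite{Beauville}. We scale $\si$ so that $Q(\si,\bs)=1$.

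The algebra $V^{0,*}$ is $\C[\bs]/(\bs^{m+1})$. Contraction with $\si$ is an isomorphism $T_X\cong\Om^1_X$. Multiplication by $\si^k$ is an isomorphism of bundles $\Om^{m-k}_X\cong\Om_X^{m+k}$, so
\begin{equation}\label{eq-lefschetz}
\si^k:V^{m-k,*}\xrightarrow{\ \sim\ }V^{m+k,*}.
\end{equation}

We use the following theorem of Verbitsky and Looijenga--Lunts \cite{Verbitsky96,LL}, see also \cite{GKLR}. The action of $\mathfrak{so}(V^2,Q)$ on $V^2$ extends to an action on $V$ by derivations of degree $0$. This action is defined over $\Q$ and depends only on the cohomology ring. The element acting by $p-q$ on each $V^{p,q}\subset V^2$ does so on all of $V$.

Let $L$ be an ample line bundle with class $\ell$. We put $\fh=\mathfrak{so}(\ell^\perp)$ and let $H\subset GL(V)$ be the corresponding connected group. The Hodge decomposition of $\fh$ is $\fh^{-1,1}\oplus\fh^{0,0}\oplus\fh^{1,-1}$. The first summand consists of the operators $A_x$ and the last of the operators $B_x$, where $x\in V^{1,1}\cap\ell^\perp$ and, for $v\in V^{1,1}$,
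\begin{equation}\label{eq-AB}
\begin{aligned}
A_x\si&=x,& A_xv&=-Q(x,v)\bs,& A_x\bs&=0,\\
B_x\si&=0,& B_xv&=-Q(x,v)\si,& B_x\bs&=x.
\end{aligned}
\end{equation}

The orbit $D$ of the Hodge filtration of $V$ under the identity component of $H(\R)$ is the classical period domain. It has dimension $b_2-3$ and is open in the complex orbit $\check D=H/P$. We write $\lambda$ for the line bundle $F^2V^2$.

\subsection{The derived moduli stack}\label{sect-moduli}

Polarized smooth projective varieties $(X,L)$ form a derived Artin stack, locally almost of finite presentation, see \cite[Example 3.39]{Pridham}. Its tangent complex is $R\Gamma(X,\At L)[1]$, where $\At L$ is the Atiyah extension of $T_X$ by $\OO_X$. The group stack $B\mathbb G_m$ acts by tensoring $L$ with line bundles from the base, and dividing by it removes the scalar automorphisms of $L$.

We let $\MM$ be a connected component of this quotient which parametrizes hyperk\"ahler manifolds. As $H^0(X,T_X)=0$ it is a derived Deligne--Mumford stack. Write $\iota_\xi\in\End(V)$ for contraction with $\xi\in H^*(X,T_X)$.

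\begin{lemma}\label{lemma-tangent}
For $k\ge0$ the $k$-th cohomology of the tangent complex of $\MM$ at $(X,L)$ is $\{\xi\in H^{k+1}(X,T_X)\mid\iota_\xi\ell=0\}$.
\end{lemma}

\begin{proof}
The group in question is $H^{k+1}(X,\At L)$. Up to a scalar the connecting maps $H^i(T_X)\to H^{i+1}(\OO_X)$ of the Atiyah extension are $\xi\mapsto\iota_\xi\ell$, so it suffices to show that they are surjective for $i\ge0$. The target vanishes for $i$ even. There is $\xi\in H^1(T_X)$ with $\iota_\xi\ell=\bs$, since $\ell$ does not remain of type $(1,1)$ under all first order deformations. Then $\bs^j\xi$ maps to the generator $\bs^{j+1}$.
\end{proof}

Let $\Gamma\subset GL(V)$ be the monodromy group of $M$. It acts by ring automorphisms, fixes $\ell$ and preserves $D$. The local Torelli theorem says that $M^{an}\to[D/\Gamma]$ is \'etale. The global Torelli theorem \cite{Verbitsky13}, in the polarized form of \cite{Markman}, says that it is injective on isomorphism classes of points.

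\subsection{The derived period map}\label{sect-DH}

Let $f:X\to S$ be a smooth projective map of derived schemes almost of finite presentation. Put $K=Rf_*\Om^\bullet_{X/S}$ and $F^pK=Rf_*\Om^{\ge p}_{X/S}$. We need two results from \cite[Section 4]{DH}.

\begin{enumerate}
\item[(a)] The $F^pK$ are perfect, and the natural map of algebras $Rf_*\C\otimes\OO_{S^{an}}\to K^{an}$ is an equivalence. On a contractible open subset of $S^{an}$ the Hodge filtration thus defines a map to the derived flag variety of $V$.
\item[(b)] At a point $s$ this map induces on the $k$-th tangent cohomology the composite of the Kodaira--Spencer map with contraction,
\[
H^k(T_sS)\to H^{k+1}(X_s,T_{X_s})\to\End^k(V)/F^0\End^k(V).
\]
\end{enumerate}

The second statement rests on \cite{FM}. The signs in it will play no role.

\section{The multiplicative period domain}\label{sect-domain}

\subsection{Derivations}

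Let $\End^{a,b}$ be the space of endomorphisms sending each $V^{p,q}$ to $V^{p+a,q+b}$. As the product is bigraded, $\Der(V)$ is the sum of the spaces $\Der^{a,b}=\Der(V)\cap\End^{a,b}$. The next proof adapts Blanchard's argument for derivations of negative degree \cite{Blanchard}, with $\si$ in place of a K\"ahler class.

\begin{propn}\label{propn-der}
We have $\Der^{a,b}=0$ for $a\le-2$, and contraction is an isomorphism $H^b(X,T_X)\cong\Der^{-1,b}$.
\end{propn}

\begin{proof}
By \eqref{eq-lefschetz} the operator $L_\si$ of multiplication by $\si$ is the raising operator of an $\mathfrak{sl}_2$-action in which $V^{p,q}$ has weight $p-m$. In the induced action on $\End(V)$ the space $\End^{a,b}$ has weight $a$. Hence $[L_\si,-]$ is injective on it for $a<0$. If $\delta$ is a derivation then $[\delta,L_\si]$ is multiplication by $\delta\si$. Thus for $a<0$ the map
\[
\Der^{a,b}\to V^{2+a,b},\qquad\delta\mapsto\delta\si
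\]
is injective. This settles the case $a\le-3$.

If $a=-2$ then $0=\delta(\si^{m+1})=(m+1)\si^m\delta\si$ with $\delta\si\in V^{0,b}$, so $\delta\si=0$ by \eqref{eq-lefschetz}.

Finally, contractions are derivations with $a=-1$, and $\xi\mapsto\iota_\xi\si$ is an isomorphism from $H^b(X,T_X)$ to $V^{1,b}$. So they exhaust $\Der^{-1,b}$.
\end{proof}

\begin{defn}
Let $\fe=\bigoplus_{k\ge0}\fe^k$, where $\fe^k=\{\delta\in\Der^{-1,k+1}\mid\delta\ell=0\}$, and let $\fe_+=\bigoplus_{k>0}\fe^k$.
\end{defn}

By Proposition \ref{propn-der} this is an abelian graded Lie algebra. By Lemma \ref{lemma-tangent} contraction identifies it with the tangent cohomology of $\MM$. We have $\fe^0=\fh^{-1,1}$, since the first contains the second and both have dimension $b_2-3$.

The definition of $\fe$ makes sense for the Hodge structure given by any point of $D$. Its algebraic properties hold at all these points, since $H(\R)$ acts by ring automorphisms fixing $\ell$.

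\subsection{Multiplicative filtrations}

The \emph{graded flag variety} of $V$ classifies filtrations of $V\otimes R$ by graded submodules which are locally direct summands. It has the usual charts. At $F\in D$ put
\[
\fu=\bigoplus_{a<0,\ a+b\ge0}\End^{a,b}.
\]
Then $u\mapsto(1+u)F$ identifies $\Aff(\fu)$ with the open set of filtrations $F'$ for which every projection $F'^p\to V^{\ge p,*}\otimes R$ is an isomorphism. Endomorphisms of negative degree do not appear because $R$ has no elements of positive degree.

Let $\ZZ$ be the closed graded subspace of the flag variety given by
\[
F^pF^q\subset F^{p+q}\quad\text{for all }p,q,\qquad \ell\in F^1.
\]
It contains $\check D$, and both $H$ and $\Gamma$ act on it.

\begin{propn}\label{propn-chart}
For $F\in D$ the map $\Aff(\fe)\to\ZZ$ given by $e\mapsto\exp(e)F$ is an isomorphism on stalks at $0$.
\end{propn}

\begin{proof}
An element $e\in(\fe\otimes R)^0$ is a nilpotent derivation of $V\otimes R$ of degree $0$ which kills $\ell$. So $\exp(e)$ is a ring automorphism fixing $\ell$, and the map is well defined.

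We compute the tangent space of $\ZZ$. Let $R=\C\oplus\C\epsilon$ with $\epsilon^2=0$ and $\epsilon$ of degree $-k$, and let $u\in\fu$ have degree $k$. The filtration $(1+\epsilon u)F$ is multiplicative if and only if
\[
u(vw)-u(v)w-(-1)^{k|v|}vu(w)\in F^{p+q}
\]
for all homogeneous $v\in V^{p,*}$ and $w\in V^{q,*}$. The left hand side lies in $V^{<p+q,*}$, so the condition says that $u$ is a derivation. Likewise $\ell\in(1+\epsilon u)F^1$ if and only if $u\ell=0$. By Proposition \ref{propn-der} the tangent space is $\fe$.

Choose a graded projection $\rho:\fu\to\fe$ which vanishes on $\End^{a,b}$ for $a\le-2$. It defines a map from a neighbourhood of $F$ in $\ZZ$ to $\Aff(\fe)$. As $\rho(\exp(e)-1)=e$, the composite
\[
\OO_{\Aff(\fe),0}\xrightarrow{\rho^*}\OO_{\ZZ,F}\longrightarrow\OO_{\Aff(\fe),0}
\]
is the identity. The map $\rho^*$ is surjective on cotangent spaces, hence surjective by Nakayama's lemma and induction on the degree. So both maps are isomorphisms.
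\end{proof}

Since $\fe^0=\fh^{-1,1}$, the domain $D$ is open in the underlying space of $\ZZ$.

\begin{defn}
The \emph{multiplicative period domain} $\DD$ is the open graded subspace of $\ZZ$ with underlying space $D$.
\end{defn}

By Proposition \ref{propn-chart} it is a graded manifold, on which the derivations of $V$ killing $\ell$ act infinitesimally transitively.

\section{The period map}\label{sect-map}

\subsection{The local period map}

Let $S\to\MM$ be an \'etale map from a derived affine scheme, with polarized family $f:X\to S$. Let $U\subset S^{an}$ be a small contractible neighbourhood of a point $s$ and put $R=\pi_*\OO_U$. We identify $Rf_*\C|_U$ with the constant sheaf $V$, and use the Hodge decomposition of $X_s$ to define $F$, $\fu$ and $\fe$.

By (a) in Section \ref{sect-DH} the cohomology sheaf of $K^{an}|_U$ is the graded algebra $V\otimes R$. The composite
\begin{equation}\label{eq-projection}
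F^pK^{an}|_U\to V\otimes\OO_U\to V^{\ge p,*}\otimes\OO_U
\end{equation}
is a map of perfect complexes. It is an equivalence at $s$ by Hodge theory, so it is an equivalence after shrinking $U$. Therefore the cohomology sheaves of the $F^pK^{an}$ form a filtration of $V\otimes R$ by direct summands.

This filtration is multiplicative, since $\Om^{\ge p}\wedge\Om^{\ge q}\subset\Om^{\ge p+q}$. The first Chern class of $L$ in de Rham cohomology comes from $F^1K$, and it is the image of the topological class $\ell$. Thus we obtain a map of graded spaces
\[
\wp:(U,R)\to\DD .
\]

\begin{propn}\label{propn-local}
The map $\wp$ is an isomorphism on stalks at $s$. Moreover, the completion of $S$ at $s$ is equivalent to the completion of $\DD$ at $F$, considered as a derived formal scheme with zero differential.
\end{propn}

\begin{proof}
Invert \eqref{eq-projection}, restrict to $V^{p,*}\otimes\OO_U$ and map to $V\otimes\OO_U$. Summing over $p$ gives an automorphism $1+u$ of $V\otimes\OO_U$ which carries the constant filtration $F$ to the Hodge filtration. So $u$ lifts the derived period map to the chart $\Aff(\fu)$, considered with zero differential. Its class in $(\fu\otimes R)^0$ is the coordinate expression of $\wp$.

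Let $\rho:\fu\to\fe$ be as in the proof of Proposition \ref{propn-chart}. The coordinates of $\rho(u)$ define a map from the free dg-algebra $\Sym(\fe^\vee)$ to the completed local ring $\widehat\OO_{S,s}$. By (b) in Section \ref{sect-DH} the induced map on tangent cohomology is contraction. This is an isomorphism onto $\fe$ by Lemma \ref{lemma-tangent} and Proposition \ref{propn-der}.

A map of complete noetherian derived local $\C$-algebras with residue field $\C$ is an equivalence if it is one on tangent complexes. Hence
\[
\OO_{\Aff(\fe),0}\xrightarrow{\rho^*}\OO_{\DD,F}\xrightarrow{\wp^*}R_s
\]
becomes an isomorphism after completion. In degree $0$ this composite is a map of analytic local rings, and in each other degree it is a map of finite modules. So it is an isomorphism. We saw above that $\rho^*$ is an isomorphism, and both claims follow.
\end{proof}

\subsection{The global period map}

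\begin{thm}\label{thm-unif}
The maps $\wp$ glue to a local isomorphism
\[
(M^{an},\pi_*\OO_\MM^{an})\to[\DD/\Gamma],
\]
which is injective on isomorphism classes of points.
\end{thm}

\begin{proof}
The filtration defining $\wp$ is a canonical filtration of the sheaf of algebras $R^*f_*\C\otimes\pi_*\OO^{an}_\MM$. Thus $\wp$ depends only on the trivialization of the local system $R^*f_*\C$. Changing the trivialization by $\gamma\in\Gamma$ composes $\wp$ with $\gamma$, so the local maps glue. The result is a local isomorphism by Proposition \ref{propn-local}. In degree $0$ it is the classical period map, to which the global Torelli theorem applies.
\end{proof}

\subsection{The obstruction to splitting}

\begin{defn}
The stack $\MM$ is \emph{split} if it is equivalent to $\Spec_M\Sym(N)$ for a complex $N$ on $M$ whose cohomology sheaves are locally free and lie in negative degrees.
\end{defn}

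Let $I\subset\pi_*\OO_\MM$ be the ideal of elements of negative degree. If $\MM$ is split then $\pi_*\OO_\MM=\Sym(\pi_*N)$, so the sequence of vector bundles
\begin{equation}\label{eq-conormal}
0\to I^2/I^3\to I/I^3\to I/I^2\to0
\end{equation}
splits. By Theorem \ref{thm-unif} this sequence is pulled back from the corresponding sequence on $\DD$. The latter extends to a sequence of $H$-homogeneous bundles on $\check D=H/P$. It is therefore determined by the action of $P$ on the fibre of $\DD$ over $F$, which is $\Aff(\fe_+)$ by Proposition \ref{propn-chart}. The Levi factor of $P$ preserves the Hodge decomposition and acts linearly on $\fe_+$. The unipotent radical has Lie algebra $\fh^{1,-1}$.

\begin{lemma}\label{lemma-quadratic}
An element $B\in\fh^{1,-1}$ acts on $\Aff(\fe_+)$ by the quadratic vector field $e\mapsto\frac12[e,[e,B]]$. If $m\ge3$ and $b_2\ge6$ this action is nonzero.
\end{lemma}

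\begin{proof}
As $\Der^{-2,*}=0$ we have
\[
\exp(-e)B\exp(e)=B-[e,B]+\tfrac12[e,[e,B]].
\]
The first two terms preserve $F$. The third has Hodge type $(-1,*)$ and kills $\ell$, so it lies in $\fe_+\otimes R$ and commutes with $e$. For $\epsilon^2=0$ we get
\[
(1+\epsilon B)\exp(e)F=\exp\bigl(e+\tfrac\epsilon2[e,[e,B]]\bigr)F,
\]
which is the first claim.

Choose $x,z\in V^{1,1}\cap\ell^\perp$ with $Q(x,x)=0$ and $Q(x,z)=1$. Let $B=B_z$ and $e=\bs A_x\in\fe^2$. From \eqref{eq-AB} we find $B\si=0$ and
\[
e\si=\bs x,\qquad e^2\si=0,\qquad Be\si=zx-\si\bs,\qquad eBe\si=-2\bs^2x.
\]
Hence $[e,[e,B]]\si=(e^2B-2eBe+Be^2)\si=4\bs^2x$. By the complex conjugate of \eqref{eq-lefschetz}, multiplication by $\bs^{m-1}$ is injective on $V^{*,1}$. So $\bs^2x\neq0$ for $m\ge3$.
\end{proof}

We will detect the resulting extension class on complete curves. For the deformation types of Hilbert schemes and generalized Kummer varieties such curves were constructed by Debarre and Macr\`i \cite{DM}. We need them in general.

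\begin{lemma}\label{lemma-curves}
Every deformation type with $b_2\ge7$ has infinitely many components $M$ containing a complete curve.
\end{lemma}

\begin{proof}
Let $\Lambda=H^2(X,\Z)$, of signature $(3,b_2-3)$, and let $\Delta\subset\Lambda$ be the set of primitive MBM classes. We use two theorems of Amerik and Verbitsky. First, there is a constant $C$ with $-C\le Q(\delta,\delta)<0$ for all $\delta\in\Delta$ \cite{AV17}. Second, the periods of hyperk\"ahler metrics are exactly the positive $3$-planes in $\Lambda_\R$ which are orthogonal to no element of $\Delta$ \cite{AV15}. Together with the polarized Torelli theorem \cite{Markman} the second result gives, for each primitive positive $\ell\in\Lambda$, a component $M$ whose periods are all points of $D$ outside the hyperplanes $\delta^\perp$ with $\delta\in\Delta\cap\ell^\perp$.

Choose an odd prime $p>C$ not dividing the discriminant of $\Lambda$, and another prime $r$. As $b_2\ge7$, the space $\Lambda/p\Lambda$ has an isotropic subspace of dimension $3$, and $\Lambda\otimes\Q_r$ has an anisotropic subspace of dimension $3$. By weak approximation on the Grassmannian there is a primitive sublattice $T\subset\Lambda$ of signature $(2,1)$ which is isotropic modulo $p$ and anisotropic over $\Q_r$. The values of $Q$ on $T$ are divisible by $p$, so $T\cap\Delta=\emptyset$.

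The lattice $N=T^\perp$ is hyperbolic. The vectors $v\in N^\vee$ with $-C\le Q(v,v)<0$ define a locally finite arrangement of hyperplanes in its positive cone. Choose a primitive $\ell\in N$ in the positive cone and on none of these hyperplanes. We may take $Q(\ell,\ell)$ arbitrarily large.

Suppose $\delta\in\Delta$ is orthogonal to $\ell$ and to a positive $2$-plane in $T_\R$. Write $\delta=\delta_T+\delta_N$ with $\delta_T\in T^\vee$ and $\delta_N\in N^\vee$. Then $Q(\delta_T,\delta_T)\le0$, so $Q(\delta_N,\delta_N)\ge-C$. Moreover $\delta_N$ is nonzero and orthogonal to $\ell$, so it is negative. This contradicts the choice of $\ell$.

Thus the Shimura curve of $T$ maps into the period image of $M$. It is compact because $T$ is anisotropic.
\end{proof}

\begin{thm}\label{thm-nonsplit}
Assume $m\ge3$ and $b_2\ge6$. If $M$ contains a complete curve then $\MM$ is not split. Every deformation type with $m\ge3$ and $b_2\ge7$ has infinitely many components $\MM$ which are not split.
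\end{thm}

\begin{proof}
The fibre of $I/I^3$ at $F$ is $\fe_+^\vee\oplus\Sym^2\fe_+^\vee$. By Lemma \ref{lemma-quadratic} the algebra $\fh^{1,-1}$ acts on it through a nonzero map
\[
c:\fh^{1,-1}\to\Hom(\fe_+^\vee,\Sym^2\fe_+^\vee),
\]
which is equivariant for the Levi factor. As $b_2-3\ge3$ the source is irreducible. Hence $c$ is split injective, and it induces a split injection of homogeneous bundles
\[
c:\Om^1_{\check D}\to\mathscr Hom(I/I^2,I^2/I^3).
\]

Let $\alpha\in H^1(\check D,\Om^1)$ be the class of the extension of $P$-modules
\[
0\to\fh^{1,-1}\to\fh^{1,-1}\oplus\C\to\C\to0
\]
in which $B\in\fh^{1,-1}$ sends $1$ to $B$. By construction the sequence \eqref{eq-conormal} is obtained from this homogeneous extension by applying $c$, so its class is $c(\alpha)$. The Atiyah sequence of $\lambda$ is also a homogeneous extension of $\OO$ by $\Om^1$, and it does not split because $c_1(\lambda)\neq0$ on $\check D$. By Schur's lemma it is a nonzero multiple of the extension defining $\alpha$.

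Now let $g:C\to M$ be a nonconstant map from a smooth projective curve. The connected algebraic monodromy group lies in the derived group of the generic Mumford--Tate group \cite{Andre}, hence in $H$. After a finite \'etale cover we may therefore assume that the monodromy along $C$ lies in $H$. Then the homogeneous bundles and maps above descend to $C$.

If \eqref{eq-conormal} splits then $g^*c(\alpha)=0$, so $g^*\alpha=0$ in $H^1(C,g^*\Om^1_M)$. But the image of $g^*\alpha$ in $H^1(C,\Om^1_C)$ is a nonzero multiple of $\deg g^*\lambda$. This degree is positive since the period map of $C$ is nonconstant. So $\MM$ is not split. The second statement now follows from Lemma \ref{lemma-curves}.
\end{proof}

\section{Monodromy and the cup product}\label{sect-monodromy}

We now work algebraically, on the \'etale site of $M$. Let $f:X\to M$ be the universal family and $\VV^i=R^if_*\Om^\bullet_{X/M}$. The failure of Deligne's decomposition to be multiplicative is measured by classes with coefficients in variations of Hodge structure of negative weight. We show that all such classes vanish when the connection is forgotten.

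\subsection{A left inverse to the connection}

The next lemma uses Kostant's codifferential \cite{Kostant}, in the way it is used to construct Bernstein--Gelfand--Gelfand sequences in \cite{CSS}.

\begin{lemma}\label{lemma-leftinverse}
Assume $\dim M>0$ and let $\WW=\mathscr Hom(\VV^i\otimes\VV^j,\VV^{i+j-r})$ with $r>0$. Then the Gauss--Manin connection
\[
\nabla:F^0\WW\to\Om^1_M\otimes F^{-1}\WW
\]
has a $\C$-linear left inverse as a map of sheaves.
\end{lemma}

\begin{proof}
The Lie algebras $\fh$ form a sub-variation of Hodge structure of $\bigoplus\mathscr End(\VV^i)$, which we again call $\fh$. It is algebraic since the Gauss--Manin connection is regular. By local Torelli the Higgs field identifies $T_M$ with $\Gr_F^{-1}\fh$. The trace form on $\VV^2$ then identifies $\Om^1_M$ with $F^1\fh$. So the action of $\fh$ gives an $\OO_M$-linear map
\[
\kappa:\Om^1_M\otimes\WW\to\WW,\qquad\kappa(\Om^1_M\otimes F^{p-1}\WW)\subset F^p\WW .
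\]
By Griffiths transversality $\square=\kappa\nabla$ preserves the Hodge filtration. It is $\OO_M$-linear on each $\Gr^p_F\WW$, and we claim that it is invertible there for $p\ge0$.

This can be checked at a point. Let $W$ be the fibre of $\WW$, with the Hodge metric defined by $\ell$. As $H$ preserves the polarization, the adjoint of $A\in\fh^{-1,1}$ is $\bar A$. If $A_1,\dots,A_n$ is an orthonormal basis of $\fh^{-1,1}$ then, up to a nonzero constant, $\square$ acts on $W^{p,q}$ as $\sum\bar A_\nu A_\nu$. So a vector in its kernel is killed by all of $\fh^{-1,1}$.

Choose $x\in V^{1,1}\cap\ell^\perp$ with $Q(x,x)\ne0$. By \eqref{eq-AB} the operators $A_x$ and $B_x$ generate a copy of $\mathfrak{sl}_2$, with lowering operator $A_x$, for which $W^{p,q}$ has weight $p-q$. Here $p+q=-r$, so $p-q=2p+r$ is positive for $p\ge0$. A lowering operator is injective in positive weight, which proves the claim.

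The filtration is finite, so $\square$ is an automorphism of the sheaf $F^0\WW$. The required left inverse is $\square^{-1}\kappa$.
\end{proof}

\subsection{The multiplicative decomposition}

\begin{thm}\label{thm-mult}
Let $f:X\to S$ be a polarized family of hyperk\"ahler manifolds over a complex scheme $S$. There is an isomorphism
\[
Rf_*\Om^\bullet_{X/S}\simeq\bigoplus_iR^if_*\Om^\bullet_{X/S}[-i]
\]
in the filtered derived category of $\OO_S$-modules which respects the cup product.
\end{thm}

\begin{proof}
Both sides commute with base change, so it is enough to treat the universal family over $M$. A power of $L$, twisted by a line bundle from the base, descends to this family, so it has a relative Lefschetz class.

With its Gauss--Manin connection $K=Rf_*\Om^\bullet_{X/M}$ is an object of the derived category of filtered $\mathcal D_M$-modules, and the cup product $K\otimes_{\OO_M}K\to K$ is a morphism in this category. The filtration is strict by Hodge-to-de Rham degeneration. Deligne's criterion \cite{Deligne} says that a bounded complex with an operator of degree two satisfying hard Lefschetz is the sum of its shifted cohomology objects. Applied to Rees modules it gives an isomorphism
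\[
\varphi:\bigoplus_i\VV^i[-i]\xrightarrow{\ \sim\ }K
\]
in this category, inducing the identity on cohomology sheaves.

Under $\varphi$ the cup product has components
\[
\mu^r_{ij}\in\Ext^r(\VV^i\otimes\VV^j,\VV^{i+j-r}),\qquad r\ge0,
\]
and $\mu^0_{ij}$ is the product on cohomology sheaves. Let $\WW$ be as in Lemma \ref{lemma-leftinverse}. By the filtered Spencer resolution the $\Ext$ group is the hypercohomology $\mathbb H^r(M,F^0\DR\WW)$, where
\[
F^0\DR\WW=\bigl[F^0\WW\xrightarrow{\nabla}\Om^1_M\otimes F^{-1}\WW\xrightarrow{\nabla}\Om^2_M\otimes F^{-2}\WW\to\cdots\bigr].
\]
The corresponding $\Ext$ group of filtered $\OO_M$-modules is $H^r(M,F^0\WW)$. Forgetting the connection is the map induced by the projection $F^0\DR\WW\to F^0\WW$ onto the first term.

Let $r>0$. If $\dim M=0$ then $H^r(M,F^0\WW)=0$. Otherwise the left inverse of Lemma \ref{lemma-leftinverse} is a null-homotopy of the projection. In both cases $\mu^r_{ij}$ vanishes as a morphism of filtered $\OO_M$-complexes. Hence $\varphi$ is multiplicative there.
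\end{proof}

Taking the associated graded gives a multiplicative decomposition of $\bigoplus_pRf_*\Om^p_{X/S}[-p]$. In particular the Leray spectral sequence for relative forms splits as a ring:
\[
\bigoplus_pH^*(X,\Om^p_{X/S})\cong\bigoplus_{p,q}H^{*-q}(S,R^qf_*\Om^p_{X/S}).
\]

\section{Examples}\label{sect-examples}

\begin{eg}
For K3 surfaces $\fe=\fe^0$. So $\DD=D$ and $\MM=M$, and Theorem \ref{thm-unif} is the classical Torelli theorem.
\end{eg}

\begin{eg}
For $m\ge2$ the space $\fe^2$ contains $\bs\,\fe^0$. If $\dim M>0$ the ring $\pi_*\OO_\MM$ therefore has polynomial generators in degree $-2$, and $\pi_{2k}\OO_\MM\ne0$ for all $k$.

For deformations of the Hilbert square of a K3 surface we have $h^{1,2}=h^{1,4}=0$ and $h^{1,3}=21$. Hence $\fe_+=\bs\,\fe^0$ has dimension $20$, and
\[
\pi_*\OO_\MM\cong\Sym\bigl(\Om^1_M\otimes\lambda\,[2]\bigr).
\]
Here \eqref{eq-conormal} splits, so the assumption $m\ge3$ in Lemma \ref{lemma-quadratic} cannot be dropped.
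\end{eg}

\begin{eg}
For deformations of generalized Kummer varieties $h^{1,2}=4$. The usual obstruction space $H^2(X,T_X)$ is then the four-dimensional space $\fe^1$ of odd derivations of the cohomology ring, and $\DD$ has four coordinates of degree $-1$. As $b_2=7$, Theorem \ref{thm-nonsplit} gives non-split components in every dimension $2m\ge6$.
\end{eg}

\begin{thebibliography}{99}

\bibitem{AV15} E.~Amerik and M.~Verbitsky, \emph{Teichm\"uller space for hyperk\"ahler and symplectic structures}, J. Geom. Phys. 97 (2015), 44--50.

\bibitem{AV17} E.~Amerik and M.~Verbitsky, \emph{Morrison--Kawamata cone conjecture for hyperk\"ahler manifolds}, Ann. Sci. \'Ec. Norm. Sup\'er. 50 (2017), 973--993.

\bibitem{Andre} Y.~Andr\'e, \emph{Mumford--Tate groups of mixed Hodge structures and the theorem of the fixed part}, Compositio Math. 82 (1992), 1--24.

\bibitem{Beauville} A.~Beauville, \emph{Vari\'et\'es k\"ahl\'eriennes dont la premi\`ere classe de Chern est nulle}, J. Differential Geom. 18 (1983), 755--782.

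\bibitem{BL} N.~Bergeron and Z.~Li, \emph{Tautological classes on moduli space of hyperk\"ahler manifolds}, arXiv:1703.04733.

\bibitem{Blanchard} A.~Blanchard, \emph{Sur les vari\'et\'es analytiques complexes}, Ann. Sci. \'Ec. Norm. Sup\'er. 73 (1956), 157--202.

\bibitem{CSS} A.~\v Cap, J.~Slov\'ak and V.~Sou\v cek, \emph{Bernstein--Gelfand--Gelfand sequences}, Ann. of Math. 154 (2001), 97--113.

\bibitem{DM} O.~Debarre and E.~Macr\`i, \emph{Complete curves in the moduli space of polarized K3 surfaces and hyper-K\"ahler manifolds}, arXiv:2108.00429.

\bibitem{Deligne} P.~Deligne, \emph{Th\'eor\`eme de Lefschetz et crit\`eres de d\'eg\'en\'erescence de suites spectrales}, Publ. Math. IH\'ES 35 (1968), 107--126.

\bibitem{DH} C.~Di Natale and J.~V.~S.~Holstein, \emph{The global derived period map}, Adv. Math. 353 (2019), 224--280.

\bibitem{DW} R.~Donagi and E.~Witten, \emph{Supermoduli space is not projected}, in String-Math 2012, Proc. Sympos. Pure Math. 90 (2015), 19--71.

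\bibitem{FM} D.~Fiorenza and M.~Manetti, \emph{A period map for generalized deformations}, J. Noncommut. Geom. 3 (2009), 579--597.

\bibitem{FTV} L.~Fu, Z.~Tian and C.~Vial, \emph{Motivic hyperk\"ahler resolution conjecture I: Generalized Kummer varieties}, arXiv:1608.04968.

\bibitem{GKLR} M.~Green, Y.-J.~Kim, R.~Laza and C.~Robles, \emph{The LLV decomposition of hyper-K\"ahler cohomology}, arXiv:1906.03432.

\bibitem{IM} D.~Iacono and M.~Manetti, \emph{An algebraic proof of Bogomolov--Tian--Todorov theorem}, in Deformation Spaces, Vieweg+Teubner (2010), 113--133.

\bibitem{Kostant} B.~Kostant, \emph{Lie algebra cohomology and the generalized Borel--Weil theorem}, Ann. of Math. 74 (1961), 329--387.

\bibitem{LL} E.~Looijenga and V.~Lunts, \emph{A Lie algebra attached to a projective variety}, Invent. Math. 129 (1997), 361--412.

\bibitem{Markman} E.~Markman, \emph{A survey of Torelli and monodromy results for holomorphic-symplectic varieties}, in Complex and Differential Geometry, Springer (2011), 257--322.

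\bibitem{Pridham} J.~P.~Pridham, \emph{Derived moduli of schemes and sheaves}, J. K-Theory 10 (2012), 41--85.

\bibitem{Verbitsky96} M.~Verbitsky, \emph{Cohomology of compact hyperk\"ahler manifolds and its applications}, Geom. Funct. Anal. 6 (1996), 601--611.

\bibitem{Verbitsky13} M.~Verbitsky, \emph{Mapping class group and a global Torelli theorem for hyperk\"ahler manifolds}, Duke Math. J. 162 (2013), 2929--2986; erratum, ibid. 169 (2020), 1037--1038.

\bibitem{Vial} C.~Vial, \emph{On the motive of some hyperk\"ahler varieties}, arXiv:1406.1073.

\bibitem{Voisin} C.~Voisin, \emph{Chow rings and decomposition theorems for families of K3 surfaces and Calabi--Yau hypersurfaces}, Geom. Topol. 16 (2012), 433--473.

\end{thebibliography}

\end{document}
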